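\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\def\HH{\mathbf{H}}
\def\LL{\mathbf{L}}
\def\FF{\mathbf{F}}
\def\ZZ{\mathbf{Z}}
\def\CC{\mathbf{C}}
\def\RR{\mathbf{R}}
\def\GL{\mathrm{GL}}
\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\wt{\widetilde}
\def\se{\subseteq}

\begin{document}

\title[Arithmeticity \emph{vs.} Scarcity of Finite Quotients]{Arithmeticity \emph{vs.} Scarcity of Finite Quotients\\ for Irreducible Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Monod's arithmeticity \emph{vs.} non-linearity alternative for irreducible lattices in products, under the same hypotheses. Either the lattice is arithmetic in an algebraic group $\HH$ and its residual finiteness growth is $n^{\dim\HH+o(1)}$, or none of its infinite quotients has polynomial residual finiteness growth. The main step applies to all groups: an infinite finitely generated group of polynomial residual finiteness growth has an infinite linear quotient.
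\end{abstract}
\maketitle

\section{Introduction}

\subsection{Arithmeticity}
Monod~\cite{Monod} extended Margulis' arithmeticity theorem to irreducible lattices in products of topologically simple groups. Under mild assumptions, such a lattice is arithmetic unless all its linear representations in characteristic~$\neq 2,3$ have finite image.

Later work has widened the class of lattices. Caprace--Monod~\cite{CM} treat finitely generated irreducible lattices in arbitrary products, given a faithful Zariski-dense representation in a semisimple group in characteristic~$\neq2,3$. Bader--Furman--Sauer~\cite{BFS} dispense with finite generation in the presence of a Lie factor. Bader--Furman~\cite{BF} prove the underlying superrigidity theorem without integrability, over all complete valued fields. All these results take a linear representation as their input.

\subsection{Finite Quotients}
Our input is a supply of finite quotients. Suppose that every non-trivial element of length $n$ survives in a finite quotient of order at most $n^C$. We show that \emph{the lattice is then arithmetic, and the infimum of the possible exponents $C$ is the dimension of the algebraic group}. Every finitely generated linear group has such a supply~\cite{BMc15}, so this contains Monod's alternative.

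The strongest statement of this kind would be that residual finiteness alone forces arithmeticity. It is suggested by the virtually simple lattices of Burger--Mozes~\cite{BM} and Caprace--R\'emy~\cite{CR}. We do not prove it. We prove that a counter-example would have super-polynomial residual finiteness growth, and at least $n^{c\log\log n}$ if it is finitely presented and contains a non-Abelian free group.

\subsection{Comments}
(a)~Bou-Rabee--McReynolds~\cite{BMc16} deduce linearity from polynomial growth for a class of groups including the hyperbolic ones, provided the finite quotients are taken in prescribed families, such as simple groups. Theorem~\ref{sec_general} below restricts neither the group nor its quotients. Its conclusion is an infinite linear quotient rather than linearity.

\smallskip
(b)~The exponent $\dim\HH$ was found for Chevalley groups of higher rank by Bou-Rabee--Kaletha~\cite{BK} and Franz~\cite{Franz}, whose lower bounds use the congruence subgroup property. We make no use of that property.

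\smallskip
(c)~Finite quotients can be of Lie type in any characteristic. We therefore need Monod's alternative also in characteristics $2$ and $3$, and derive it in~\ref{sec_charp}--\ref{sec_algebraic} from known results.

\smallskip
(d)~The proofs depend on the classification of finite simple groups, on the solution of the restricted Burnside problem, and on the Breuillard--Tointon theorem on Cayley graphs of large diameter.

\subsection{Sources}
The commutator words of~\ref{sec_words} follow the usual construction of short laws for finite groups; see~\cite{BMc16},\cite{Thom},\cite{BrTh}. Producing a linear representation from simple sections of bounded rank is a familiar device in subgroup growth~\cite{LS}. The diameter estimate~\ref{sec_diam} is essentially due to Khukhro--Valette~\cite{KV}. Subsections~\ref{sec_charp}--\ref{sec_algebraic} adapt arguments of~\cite{Monod},\cite{CM},\cite{CS}. As far as we know, the propagation of a law through all scales in~\ref{sec_bootstrap} is new; it is what allows us to work without a free subgroup.

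\section{Definitions and Statements of Results}

\subsection{}\label{sec_lattices}
Let $G=G_1\times\cdots\times G_r$, where $r\geq2$ and the $G_i$ are compactly generated locally compact groups. We call a lattice $\Gamma<G$ \emph{admissible} if it satisfies the three hypotheses of~\cite{Monod}:
\begin{itemize}
\item It is \emph{completely irreducible}: it has dense image in each $G_i$ and non-discrete image in each proper subproduct.
\item It is \emph{square-summable}: it is finitely generated, and the cocycle $G\times G/\Gamma\to\Gamma$ given by a suitable fundamental domain has square-integrable word length (see~\cite[2.2]{Monod}).
\item It is \emph{weakly cocompact}: $L^2_0(G/\Gamma)$ has no almost invariant vectors.
\end{itemize}
The last two conditions hold for all cocompact lattices and for many Kac--Moody lattices. The first one forces each $G_i$ to be non-discrete and non-compact.

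\subsection{}
Let $\Lambda$ be a finitely generated group with a word metric. Its \emph{residual finiteness growth}~\cite{Bou} is the function $F_\Lambda$ defined as follows: $F_\Lambda(n)$ is the least $N$ such that each non-trivial element of length $\leq n$ survives in some quotient of $\Lambda$ of order $\leq N$. We set $F_\Lambda(n)=\infty$ if there is no such $N$. The growth is \emph{polynomial} if there is $E$ with $F_\Lambda(n)\leq n^E$ for all $n\geq2$. This property, and the estimates below, do not depend on the word metric.

\subsection{}
Let $K$ be a global field, $S$ a finite set of places and $K(S)$ the ring of $S$-integers. Let $\HH$ be a connected absolutely simple adjoint $K$-group. For a completion $K_v$, we write $\HH(K_v)^+$ for the subgroup generated by the rational points of the unipotent radicals of parabolic $K_v$-subgroups.

\subsection{}\label{sec_simple}
The alternative is simplest for topologically simple factors.

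\begin{thm*}
Let $\Gamma$ be an admissible lattice in a product $G$ of topologically simple compactly generated locally compact groups. Exactly one of the following holds.
\begin{itemize}
\item[(i)] For some $K$, $S$, $\HH$ as above, $G$ is topologically isomorphic to $\prod_{v\in S}\HH(K_v)^+$ in such a way that $\Gamma$ is commensurable with $\HH(K(S))$. Moreover
$$\lim_{n\to\infty}\frac{\log F_\Gamma(n)}{\log n}=\dim\HH.$$
\item[(ii)] No infinite quotient of $\Gamma$ has polynomial residual finiteness growth. In particular, all linear representations of $\Gamma$, over all fields, have finite image.
\end{itemize}
\end{thm*}

For two factors and a cocompact lattice, density of the projections already gives admissibility when the factors are non-discrete. Hence:

\begin{cor*}
Let $G_1$, $G_2$ be non-discrete, compactly generated, topologically simple locally compact groups. A cocompact lattice in $G_1\times G_2$ with dense projections is arithmetic if and only if its residual finiteness growth is polynomial.
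\end{cor*}

\subsection{}\label{sec_few}
Following~\cite{Monod}, say that $G_i$ has \emph{few factors} if $G_i$ and each of its closed cocompact normal subgroups have the following two properties: all their non-trivial closed normal subgroups are cocompact, and they admit no non-zero continuous homomorphism to $\RR$. Topologically simple groups have few factors.

\begin{thm*}
Let $\Gamma$ be an admissible lattice in a product of compactly generated locally compact groups with few factors. Then either assertion~(ii) of Theorem~\ref{sec_simple} holds, or assertion~(i) holds for suitable finite index subgroups of $\Gamma$ and of the $G_i$.
\end{thm*}

\subsection{}\label{sec_general}
The passage from finite quotients to linear representations has nothing to do with lattices.

\begin{thm*}
Every infinite finitely generated group of polynomial residual finiteness growth has a linear representation, over some field, with infinite image.
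\end{thm*}

Combining this with~\cite{BMc15} and with Schur's theorem on linear torsion groups, we obtain:

\begin{cor*}
A finitely generated just infinite group is linear if and only if its residual finiteness growth is polynomial. No infinite finitely generated torsion group has polynomial residual finiteness growth.
\end{cor*}

\subsection{}\label{sec_gap}
We call a finitely generated group \emph{totally non-linear} if all its linear representations, over all fields, have finite image. The next result applies in particular to the lattices in alternative~(ii).

\begin{thm*}
Let $\Lambda$ be a totally non-linear group containing a non-Abelian free subgroup. Then $\log F_\Lambda(n)/\log n$ tends to infinity. If $\Lambda$ is finitely presented, there is $c>0$ such that
$$F_\Lambda(n)\geq n^{c\log\log n}\quad\text{for all large }n.$$
\end{thm*}

\section{Proofs}

\subsection{}
We prove Theorem~\ref{sec_general} in~\ref{sec_words}--\ref{sec_end_general}, the theorems on lattices in~\ref{sec_charp}--\ref{sec_lower}, and the explicit bound of Theorem~\ref{sec_gap} in~\ref{sec_effective}--\ref{sec_end_gap}. The letters $c,C$ denote positive constants which may change from line to line.

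A finitely generated group is \emph{FAb} if all its finite index subgroups have finite Abelianization. The virtually soluble quotients of such a group are finite. Total non-linearity passes to quotients and, by inducing representations, to finite index subgroups. It therefore implies FAb.

We call a finite group $Q$ \emph{monolithic} if it has a unique minimal normal subgroup and this \emph{socle} is non-Abelian. The socle is then $T^m$ with $T$ simple, and $Q$ embeds in $\Aut(T)\wr\mathrm{Sym}(m)$. For $R\geq1$, we call $Q$ \emph{$R$-exceptional} if $m<R$ and $T$ is of Lie type of (absolute) rank~$<R$.

We use the classification through the following standard facts; see \cite[Chapter~2]{GLS}. One has $|\Out(T)|\leq C\log|T|$. If $T$ is of Lie type of rank~$<R$ in characteristic $p$, then:
\begin{itemize}
\item $T$ embeds in $\GL_D(\overline\FF_p)$ with $D\leq CR^2$;
\item $\Out(T)$ is soluble of derived length $\leq3$;
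\item $\Out(T)$ has a normal subgroup of order $\leq 4R$ such that the quotient has a cyclic subgroup of index $\leq6$.
\end{itemize}

\subsection{}\label{sec_words}
Fix $N\geq16$ and $t\geq1$. Let $a$ be the least integer with $2^a\geq t$. By Glasby~\cite{Glasby}, a soluble group of order $\leq N$ has derived length at most $\ell=\lfloor3\log_2\log_2N+9\rfloor$.

We define a word $w=w_{N,t}$ in a variable $x$ and auxiliary variables. For two words $u,u'$ with disjoint auxiliary variables, put $u*u'=[u,yu'y^{-1}]$, where $y$ is a new auxiliary variable. Start with $x,x^2,\ldots,x^{2^a}$ and combine them in pairs by $*$, so that a single word remains after $a$ rounds. Then perform $\ell$ more rounds, each combining the current word with a copy of itself in new auxiliary variables. A round turns a length bound $L$ into $4L+4$. Hence
$$|w|\leq 4^{a+\ell}(2^a+2)\leq C\,t^3(\log N)^6.$$

Let $x$ be an element of any group. Let $V(x)$ be the iterated commutator subgroup of the normal closures of $x,x^2,\ldots,x^{2^a}$, bracketed as above. If $A,B$ are the normal closures of subsets $A_0,B_0$, then $[A,B]$ is the normal closure of all $[u,yu'y^{-1}]$ with $u\in A_0$, $u'\in B_0$ and $y$ arbitrary. Thus the values $w(x,\cdot)$ normally generate the derived subgroup $V(x)^{(\ell)}$. We record three consequences.

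\smallskip\noindent
(W1) \emph{Let $|Q|\leq N$ and let $x\in Q$ have order $\leq t$ in every monolithic quotient of $Q$. Then $w(x,\cdot)=1$ identically on $Q$.}

Indeed, $V(x)$ lies in the normal closure of each $x^j$ with $j\leq t$, so it dies in every monolithic quotient. These include the quotients of $Q$ by the centralizers of its non-Abelian chief factors. Therefore $V(x)$ is soluble and $V(x)^{(\ell)}=1$.

\smallskip\noindent
(W2) \emph{If $w$ is a law of a group, then the normal closure of $x^e$ is soluble for every element $x$, where $e=(2^a)!$.}

Indeed, this normal closure $A$ lies in that of $x^j$ for each $j\leq2^a$, so that $A^{(a)}\se V(x)$.

\smallskip\noindent
(W3) \emph{Let $\Phi<\Lambda$ be free of rank two. Let $x\in\Phi$ be non-trivial, of length $|x|$ in $\Phi$, and of order $\leq t$ in every monolithic quotient of $\Lambda$ of order $\leq N$. Then}
$$F_\Lambda\big(C\,t^3(\log N)^6\,|x|\big)>N,$$
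\emph{where $C$ depends only on $\Phi$ and the word metrics.}

Indeed, let $b_1,b_2$ be a basis of $\Phi$ and $u,u'\in\Phi$ be non-trivial. Maximal cyclic subgroups of $\Phi$ are malnormal, so $[u,yu'y^{-1}]\neq1$ for some $y\in\{1,b_1,b_2\}$. We can thus choose the auxiliary variables in this set so that $w(x,\cdot)\neq1$. By~(W1), this element dies in all quotients of order $\leq N$.

\subsection{}\label{sec_orders}
\emph{There is an absolute constant $C_0$ with the following property. Let $N$ be large, $1\leq R\leq\log\log N$, and let $Q$ be monolithic of order $\leq N$ and not $R$-exceptional. Then all elements of $Q$ have order $\leq N^{C_0/R}$.}

Let $T^m$ be the socle, so that $|T|^m\leq N$. Put $P=\exp((\log N)^{2/3})$. By Landau's bound, permutations of $O(\log N)$ letters have order $\leq P$ when $N$ is large. Thus every element of $Q$ has a power of exponent $\leq P$ in $\Aut(T)^m$. Orders in the latter group are bounded both by $|\Aut(T)|$ and by $o^m$, where $o$ is the largest order of an element of $\Aut(T)$.

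If $m\geq R$, then $|\Aut(T)|\leq N^{C/R}$. Suppose $m<R$. If $T$ is alternating or sporadic, then $o\leq P$. Otherwise $T$ has Lie rank $j\geq R$, and
$$o\leq |T|^{C/j}\cdot C\log N.$$
This is trivial for $j\leq8$. For $j>8$ the group is classical over some $\FF_q$ and has order $\geq q^{cj^2}$. Its elements come from matrices of size $O(j)$ over $\FF_{q^2}$ and hence have order $\leq q^{Cj}$.

The claim follows, since $P^R$ and $(C\log N)^R$ are at most $N^{1/R}$ for large $N$.

\subsection{}\label{sec_exceptional}
Let $\Lambda$ be FAb and fix $R\geq2$. Let $\Lambda_R$ be the intersection of the third derived subgroups of all subgroups of index $<R$. It is normal of finite index. In an $R$-exceptional quotient $Q$ of $\Lambda$, it normalizes each simple factor of the socle $T^m$ and acts on it by inner automorphisms. Its image therefore lies in $T^m$. Being normal, \emph{this image equals $T^m$ as soon as $|Q|>[\Lambda:\Lambda_R]$.}

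We shall also use the following observation. Let $\tau_j$ be representations of a finitely generated group in $\GL_D(k_j)$, with $D$ fixed, whose images have order tending to infinity. Then \emph{their ultraproduct along a non-principal ultrafilter has infinite image.} Otherwise its kernel would have finite index and be finitely generated, and almost every $\tau_j$ would vanish on it.

Now let $\Lambda$ be totally non-linear. Then so is $\Lambda_R$, and the observation bounds the order of its simple quotients of Lie rank $<R$. Hence the $R$-exceptional quotients of $\Lambda$ have bounded order. Together with~\ref{sec_orders}, this gives:
\begin{equation}\label{eq_orders}
\begin{minipage}{0.85\textwidth}\itshape
For each $\varepsilon>0$ and all large $N$, every element of every monolithic quotient of $\Lambda$ of order $\leq N$ has order $\leq N^\varepsilon$.
\end{minipage}
\end{equation}
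The first assertion of Theorem~\ref{sec_gap} follows at once from~(W3), applied to a fixed $x$.

\subsection{}\label{sec_diam}
\emph{Let $\Lambda$ be FAb and $\delta>0$. All sufficiently large finite quotients $Q$ of $\Lambda$ have diameter at most $|Q|^\delta$ for the quotient word metric.}

We use the following result of Breuillard--Tointon~\cite[Theorem~4.1]{BTo}. There is $C=C(\delta)$ such that, if a Cayley graph of a finite group $Q$ has diameter $\Delta\geq\max(C,|Q|^\delta)$, then $Q$ has a normal subgroup $Z$, contained in the ball of radius $\Delta^{3/4}$, for which $Q/Z$ has a nilpotent subgroup of index and class at most $C$.

The group $\Lambda$ has finitely many subgroups of index $\leq C$. By FAb, each of them has a finite largest nilpotent quotient of class $\leq C$. So $|Q/Z|$ is bounded, whence $\Delta\leq\Delta^{3/4}+O(1)$. This bounds $\Delta$, and hence $|Q|$.

\subsection{}\label{sec_bootstrap}
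We turn to Theorem~\ref{sec_general}. Let $\Lambda$ be totally non-linear with $F_\Lambda(n)\leq n^E$ for all $n\geq2$. We must show that $\Lambda$ is finite.

Put $\eta=1/(2E)$ and $w=w_{N,t}$ with $t=N^{\eta/4}$. By~\eqref{eq_orders}, (W1) and~\ref{sec_diam}, we can fix $N$ so large that $N^\eta\geq2$ and:
\begin{itemize}
\item $|w|\leq N^\eta$, and $w$ is a law of every quotient of $\Lambda$ of order $\leq N$;
\item every finite quotient $Q$ of $\Lambda$ has diameter at most $\max(N,|Q|)^{\eta/2}$.
\end{itemize}

\emph{We claim that $w$ is a law of $\Lambda$.} Suppose that it is a law of all quotients of order $\leq M$, where $M\geq N$. Let $Q$ be a quotient of order $\leq M^2$. Any tuple in $Q$ lifts to a tuple of elements of length $\leq M^\eta$. The value $g\in\Lambda$ of $w$ on this lift has length $\leq M^{2\eta}$. If $g$ were non-trivial, it would survive in a quotient of order at most $M^{2\eta E}=M$, where $w$ is a law. So $g=1$, and $w$ is a law of $Q$.

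By induction, $w$ is a law of every finite quotient. The claim follows because $\Lambda$ is residually finite.

\subsection{}\label{sec_end_general}
Let $e$ be as in~(W2). Let $\Lambda_1$ be the intersection of the finite index normal subgroups of $\Lambda$ whose quotient has exponent dividing $e$. It has finite index by the solution of the restricted Burnside problem~\cite{Zel}. In any finite quotient of $\Lambda$, the image of $\Lambda_1$ is the subgroup generated by the $e$-th powers. By~(W2) this image is a product of soluble normal subgroups, and hence is soluble.

The group $\Lambda/[\Lambda_1,\Lambda_1]$ is finite. So there are $x_1,\ldots,x_s\in\Lambda$ whose $e$-th powers generate $\Lambda_1$ modulo $[\Lambda_1,\Lambda_1]$. Their normal closure $A\leq\Lambda_1$ in $\Lambda$ is soluble, again by~(W2).

In any finite quotient of $\Lambda$, the image of $\Lambda_1$ modulo that of $A$ is both perfect and soluble. The two images therefore coincide. By residual finiteness, $\Lambda_1$ is soluble of the same derived length as $A$. Being FAb, it is finite. This proves Theorem~\ref{sec_general}.

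\subsection{}\label{sec_charp}
From now until~\ref{sec_lower}, $\Gamma<G$ is as in Theorem~\ref{sec_few}. Theorem~\ref{sec_simple} is a special case, since a non-discrete topologically simple group has no proper closed subgroup of finite index.

Admissibility and the condition on the factors persist when $\Gamma$ is replaced by a finite index normal subgroup and each $G_i$ by the closure of its projection. Shalom's superrigidity for characters~\cite[0.8]{Shalom} then shows that $\Gamma$ is FAb; see~\cite[3.1--3.2]{Monod} for both points.

If $\Gamma$ is totally non-linear, so are its quotients, and Theorem~\ref{sec_general} gives~(ii). Suppose therefore that $\Gamma$ has a linear representation with infinite image. We first show that $\Gamma$ is arithmetic. In characteristic zero this is~\cite[Theorem~2.6]{Monod}, so we assume that the characteristic is positive.

The image is not virtually soluble, by FAb. After passing to finite index, we thus have a Zariski-dense homomorphism $\tau$ from $\Gamma$ to a connected absolutely simple adjoint group $\LL$. We choose a finitely generated domain $A$ which contains all matrix entries of $\tau(\Gamma)$ and over whose fraction field $\LL$ is defined.

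Consider an embedding of $A$ in a local field $k$ for which $\tau(\Gamma)$ is unbounded in $\LL(k)$. The superrigidity theorem of~\cite[Theorem~1.2]{BF} states that a Zariski-dense unbounded homomorphism into such a group, from a lattice with dense projections in a second countable product, extends continuously and factors through one factor. (Our $G_i$ are second countable by the Kakutani--Kodaira theorem, as they have no non-trivial compact normal subgroup.) We obtain an index $i$ and a continuous homomorphism $\beta:G_i\to\LL(k)$ inducing $\tau$. Its kernel is not cocompact, so $\beta$ is injective.

Let $I$ be the set of indices arising in this way. \emph{We claim that $I=\{1,\ldots,r\}$.} By~\cite[Lemma~2.1]{BG}, every infinite subset of $A$ is unbounded under some embedding in a local field. In particular $I\neq\varnothing$.

Let $\Omega\se\Gamma$ consist of the elements projecting into a given compact identity neighbourhood of $G_I=\prod_{i\in I}G_i$. The set $\tau(\Omega)$ is bounded under every embedding of $A$ in a local field: either all of $\tau(\Gamma)$ is bounded, or $\tau$ extends continuously to $G_I$. So $\tau(\Omega)$ is finite. As the maps $\beta$ are injective, $\Omega$ has finite image in $G_I$. Thus $\Gamma$ has discrete image in $G_I$, and complete irreducibility proves the claim.

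\subsection{}\label{sec_algebraic}
Fix $i$ and $\beta:G_i\to\LL(k)$ as above, and put $J=\beta(G_i)$. The group $G_i$ is totally disconnected and non-discrete. Let $U<J$ be the image of a compact open subgroup. It is infinite and commensurated by the Zariski-dense group $J$, so it is Zariski-dense.

Pink's theorem~\cite[0.2]{Pink} provides a local subfield $k'\se k$, an absolutely simple adjoint $k'$-group $\LL'$ and a purely inseparable isogeny $\varphi:\LL'_k\to\LL$ with two properties. First, $U\se\varphi(\LL'(k'))$. Second, $U$ contains the image of an open subgroup of $\wt\LL'(k')$, where $\wt\LL'$ is the simply connected cover.

Any $g\in J$ is $\varphi(h)$ for a unique geometric point $h$ of $\LL'$. Since $g$ commensurates $U$, conjugation by $h$ carries a Zariski-dense subgroup of $\LL'(k')$ into $\LL'(k')$. It is thus defined over $k'$, and $h\in\LL'(k')$ because $\LL'$ is adjoint. As $\varphi$ is a closed embedding on $\LL'(k')$, we may regard $J$ as an unbounded subgroup of $\LL'(k')$.

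The preimage of $J$ in $\wt\LL'(k')$ is open and normalized by $J$. It is not compact, since a compact open subgroup has a non-empty bounded fixed set in the Bruhat--Tits building and hence a compact normalizer. By the theorem of Tits--Prasad~\cite{Prasad82} on non-compact open subgroups, $J$ contains $\LL'(k')^+$. The latter is closed in $\LL'(k')$ with Abelian torsion quotient~\cite[6.14]{BT73}. Since $\Gamma$ is finitely generated and has dense image in $G_i$, the index of $\LL'(k')^+$ in $J$ is finite. By the open mapping theorem, a finite index open subgroup of $G_i$ is topologically isomorphic to $\LL'(k')^+$.

Up to finite index, $\Gamma$ is therefore a finitely generated irreducible lattice in a product of $r\geq2$ isotropic simple groups over local fields. Such a lattice is arithmetic in every characteristic, by Margulis and Venkataramana~\cite[IX.1]{Margulis},\cite{Venk}. This gives the first assertion of~(i).

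\subsection{}\label{sec_upper}
It remains to compute the growth when $\Gamma<\prod_{v\in S}\HH(K_v)^+$ is commensurable with $\HH(K(S))$. Put $d=\dim\HH$. Conjugation by an element of $\Gamma$ carries a Zariski-dense subgroup of $\HH(K)$ into $\HH(K)$. As above, it follows that $\Gamma\se\HH(K)$.

Embed $\HH$ in a general linear group. Choose a finite set $S'\supseteq S$, containing the Archimedean places, such that $\HH$ has good reduction outside $S'$ and $\Gamma$ has entries in $A=K(S')$. For $v\notin S'$, let $q_v$ be the order of the residue field and $\Gamma(v)$ the kernel of the reduction $\Gamma\to\HH(\FF_{q_v})$. We use three standard facts:
\begin{itemize}
\item $|\HH(\FF_{q_v})|\leq Cq_v^d$.
\item $cy\leq\sum_{q_v\leq y}\log q_v\leq Cy$ for large $y$.
\item There is $c_0>0$, depending only on $\HH$, such that each finite index subgroup of $\Gamma$ has image of order $\geq c_0q_v^d$ in $\HH(\FF_{q_v})$ for all but finitely many $v$. This is strong approximation for the simply connected cover~\cite[II.6]{Margulis},\cite{Prasad77}.
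\end{itemize}

The upper bound is the argument of~\cite{BK}. Let $\gamma\neq1$ have length $\leq n$, and let $z$ be a non-zero entry of $\gamma-1$. Then $|z|_v\leq C^n$ for $v\in S'$. By the product formula, the sum of $\log q_v$ over the places $v\notin S'$ dividing $z$ is at most $Cn$. Hence some $v\notin S'$ with $q_v\leq Cn$ does not divide $z$, and $\gamma\notin\Gamma(v)$. Thus $F_\Gamma(n)\leq Cn^d$. In particular, (i) excludes (ii).

\subsection{}\label{sec_congruence}
Fix $R$, and let $\Gamma_R$ be as in~\ref{sec_exceptional}. \emph{Let $T$ be simple of Lie rank $<R$ and of sufficiently large order. Then every epimorphism $\Gamma_R\to T$ vanishes on $\Gamma_R\cap\Gamma(v)$ for some $v$ with $c_0q_v^d\leq|T|$.}

Suppose that $\tau_j:\Gamma_R\to T_j$ are counter-examples with $|T_j|\to\infty$. Embed $T_j$ in $\GL_D(k_j)$, where $D$ is fixed and $k_j$ is the algebraic closure of a finite field. The ultraproduct $\tau:\Gamma_R\to\GL_D(k)$ has infinite image by~\ref{sec_exceptional}. Let $\LL$ be the identity component of its Zariski closure and $\Gamma'=\tau^{-1}(\LL)$. By FAb, there is an epimorphism $\pi:\LL\to\HH'$ onto a simple adjoint group.

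We apply Margulis' superrigidity for $S$-arithmetic groups of rank $\geq2$, which allows an arbitrary target field~\cite[VIII.3]{Margulis}. It yields a field embedding $\sigma:K\to k$ and an isogeny $\psi:{}^\sigma\HH\to\HH'$ such that
$$\pi(\tau(\gamma))=\psi(\sigma(\gamma))\qquad\text{for all }\gamma\in\Gamma'.$$
The isogeny $\psi$ is injective on points, as $\HH$ is adjoint.

The ring $A$ is finitely presented and the group $\Gamma'$ is finitely generated. By \L o\'s' theorem, all these data therefore descend to $k_j$ for almost all $j$. We obtain ring homomorphisms $\sigma_j:A\to k_j$ and homomorphisms of algebraic groups $\pi_j,\psi_j$, with $\psi_j$ injective on points and $\pi_j\tau_j=\psi_j\sigma_j$ on $\Gamma'$. The kernel of $\sigma_j$ corresponds to a place $v_j$, and
$$\Gamma'\cap\ker\tau_j\se\Gamma(v_j).$$

Since $\sigma$ is injective, $v_j$ leaves every finite set along the ultrafilter. Moreover $\tau_j(\Gamma')=T_j$ for large $j$, as $\Gamma'$ is normal of finite index in $\Gamma_R$. So for almost all $j$, the reduction of $\Gamma'$ at $v_j$ is a quotient of $T_j$ of order $\geq c_0q_{v_j}^d>1$. By simplicity, $c_0q_{v_j}^d\leq|T_j|$ and $\tau_j$ vanishes on $\Gamma'\cap\Gamma(v_j)$. Finally, the image of $\Gamma_R\cap\Gamma(v_j)$ is a normal subgroup of $T_j$ of order at most $[\Gamma_R:\Gamma']$. It is thus trivial, a contradiction.

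\subsection{}\label{sec_lower}
By the Tits alternative, $\Gamma_R$ contains a free group $\Phi$ of rank two. By the pigeonhole principle, a homomorphism from $\Phi$ to a group of order $M$ kills a non-trivial element of length $\leq C(1+\log M)$.

Let $N$ be large. Apply this to the product of the reductions at all $v\notin S'$ with $c_0q_v^d\leq N$. We obtain a non-trivial $x\in\Phi$ of length $\leq CN^{1/d}$ which lies in all these $\Gamma(v)$.

Let $Q$ be a monolithic quotient of $\Gamma$ of order $\leq N$. If $Q$ is not $R$-exceptional, $x$ has order $\leq N^{C_0/R}$ in $Q$ by~\ref{sec_orders}. If $Q$ is $R$-exceptional, then either $|Q|$ is bounded independently of $N$, or $x$ dies in $Q$. Indeed, for large $Q$ the group $\Gamma_R$ maps onto the socle by~\ref{sec_exceptional}, and~\ref{sec_congruence} applies to each of its simple factors. Now~(W3) gives
$$F_\Gamma\big(N^{1/d+4C_0/R}\big)>N$$
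for all large $N$. As $R$ is arbitrary, $\liminf \log F_\Gamma(n)/\log n\geq d$. This completes the proof of Theorems~\ref{sec_simple} and~\ref{sec_few}.

\subsection{}\label{sec_effective}
Finally, let $\Lambda$ be finitely presented and totally non-linear, with a free subgroup $\Phi$ of rank two. Constants may now depend on $\Lambda$ and $\Phi$.

\emph{A subgroup of index $m$ in $\Lambda$ has Abelianization of order at most $C^m$.} Indeed, consider the corresponding cover of a finite presentation complex. It has $O(m)$ edges, and its $2$-cells have bounded perimeter. Its first homology is finite, and Hadamard's inequality bounds the order.

We deduce the following claim. \emph{For each $D\geq2$ there is a non-trivial $x\in\Phi$, of length at most $\exp(D^C)$, which is killed by every irreducible representation of $\Lambda$ of dimension $\leq D$ over every $\overline\FF_p$.}

The representations of a given dimension $\leq D$ form an affine variety in $O(D^2)$ variables, defined by integer polynomials of bounded degree. By B\'ezout's inequality~\cite{Heintz}, it has at most $B=C^{D^2}$ irreducible components over any algebraically closed field. The generic point of a component is a representation with finite image. All representations in the component factor through that image.

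Consider first the components over $\CC$. By the Jordan--Schur theorem, each generic image has an Abelian subgroup of index $\leq\exp(D^C)$. By the bound on Abelianizations, the logarithm of its order is at most $\exp(D^C)$. The pigeonhole principle gives a non-trivial $x_0\in\Phi$ of length $\leq\exp(D^C)$ killed by all complex representations of dimension $D$.

We now use the arithmetic Nullstellensatz of Krick--Pardo--Sombra~\cite[Theorem~1]{KPS}. It implies the following. Suppose that $s$ integer polynomials in $\nu$ variables, of degree $\leq\delta$ and with coefficients of absolute value $\leq e^h$, have no common complex zero. Then the ideal they generate contains an integer $z\neq0$ with
$$\log|z|\leq(2\nu\delta)^{C\nu}(1+h+\log s).$$
Apply this to the equations of the representation variety together with $1-Yf$, where $Y$ is a new variable and $f$ is a matrix entry of $x_0-1$. Here $\nu=O(D^2)$ and $\delta,h\leq\exp(D^C)$. Multiplying over all entries, we obtain $z\neq0$ with $\log|z|\leq\exp(D^C)$ such that $x_0$ is killed by all representations of dimension $\leq D$ in characteristic $p\nmid z$.

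Let $p$ divide $z$. Traces are constant on each component over $\overline\FF_p$, because the generic image is finite. So there are at most $B$ classes of irreducible representations in each dimension $\leq D$. They are permuted by the Frobenius map. Each is therefore realized over a field of degree $\leq B$ over $\FF_p$, and has image of order $\leq p^{BD^2}$. The product of all these orders, over all $p\mid z$, is at most $|z|^{B^2D^3}$. Hence some non-trivial $x_1\in\Phi$ of length $\leq\exp(D^C)$ is killed by all these representations.

As in the proof of~(W3), $x=[x_0,yx_1y^{-1}]$ is non-trivial for some $y$ of length $\leq1$. This proves the claim.

\subsection{}\label{sec_end_gap}
Let $Q$ be an $R$-exceptional quotient of $\Lambda$ with socle $T^m$, where $T$ has characteristic $p$. \emph{Then $Q$ has a faithful irreducible representation over $\overline\FF_p$ of dimension at most $C^R$.}

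Indeed, the normalizer in $\Lambda$ of one simple factor has index $m<R$. It maps to $\Aut(T)$, with image containing $T$. By the structure of $\Out(T)$ and the bound on Abelianizations, its image in $\Out(T)$ has order $\leq C^R$. So a subgroup of index $\leq C^R$ in $Q$ maps onto $T$, extending the identity of this factor. Induce to $Q$ a faithful representation of $T$ of dimension $\leq CR^2$. The socle acts non-trivially and is not a $p$-group, so it acts non-trivially on some composition factor. That factor is faithful, as $Q$ is monolithic.

Take $R=\lfloor\varepsilon\log\log N\rfloor$ with $\varepsilon>0$ small and $N$ large. By~\ref{sec_effective}, there is a non-trivial $x\in\Phi$ of length $\leq\exp(\sqrt{\log N})$ which dies in all $R$-exceptional quotients of $\Lambda$. In the other monolithic quotients of order $\leq N$, it has order $\leq N^{C_0/R}$ by~\ref{sec_orders}. Thus~(W3) gives
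$$F_\Lambda\big(N^{C/\log\log N}\big)>N.$$
Taking $N=n^{c\log\log n}$ with $c$ small completes the proof of Theorem~\ref{sec_gap}.

\end{document}
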